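# The rational homotopy type of an iterated blow-up

Claude

*Autonomous unpublished manuscript*

**Abstract.** A closed oriented smooth manifold can be blown up along any closed submanifold whose normal bundle has a complex structure. We prove that any two closed simply connected manifolds of the same dimension become rationally homotopy equivalent after each has been blown up finitely many times. In particular every such manifold has an iterated blow-up with the rational homotopy type of an iterated blow-up of the sphere. It follows that the dimension is the only rational homotopy invariant of these manifolds that all blow-ups preserve.

AMS classification: 55P62, 57R19, 57R65.

## 1. Introduction

Blowing up is one of the main ways of producing manifolds with new homotopy properties. McDuff [Mc] obtained simply connected symplectic manifolds without Kähler structure by blowing up $\mathbb{CP}^m$, and Babenko and Taimanov [BT] showed that such blow-ups can be non-formal.

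Lambrechts and Stanley [LS1] studied the construction for an arbitrary submanifold $V\subset W$ with a complex normal bundle. For $W$ simply connected and $\dim W\ge 2\dim V+3$, they gave a rational model of the blow-up in terms of a model of the embedding and the Chern classes. Outside this range those data need not determine the answer [LS2]. Later work describes loop spaces of blow-ups [HT], and shows that a blow-up of a non-formal manifold is never formal [MSZ].

Behind these results lies a classification problem. Which rational homotopy types can be reached from a given manifold by blowing up repeatedly, and what do they retain of that manifold? In algebraic geometry, deciding when two varieties have a common blow-up is the subject of birational geometry. We solve the corresponding problem in rational homotopy theory.

**Theorem 1.1** (Theorem 7.3). *Let $W_0$ and $W_1$ be closed, oriented, simply connected smooth manifolds of the same dimension. Then there are iterated blow-ups $\widetilde W_0$ of $W_0$ and $\widetilde W_1$ of $W_1$, and a homotopy equivalence*
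$$(\widetilde W_0)_{\mathbb Q}\simeq(\widetilde W_1)_{\mathbb Q}$$
*which sends $[\widetilde W_0]$ to $[\widetilde W_1]$.*

Taking $W_1$ to be a sphere shows that blow-ups of spheres are universal. Every closed simply connected manifold receives a rational map of degree one from an iterated blow-up of the sphere of the same dimension (Corollary 8.1).

The theorem is false without simple connectivity, and in every dimension $\ge5$ it is false for integral homotopy types (Section 8.2). The blow-ups are the smooth ones of [LS1]. We do not claim that they can be chosen symplectic or holomorphic.

In dimension four the theorem is the classical diagonalization of odd indefinite forms. The closest result in all dimensions that we know of is due to Mikhalkin [Mi]: closed connected manifolds of equal dimension are related by *real* blow-ups and blow-downs. Real blow-ups can change the fundamental group and orientability, so that is a different problem. The cores of Section 4 are a rational version of the normal smoothings of Kreck [K], and one step in Section 5 follows an idea of Quinn [Q].

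### 1.1 Contents

1) Introduction
2) Comparing blow-ups
3) Background and notation
4) Cores
5) Transporting a blow-up
6) Hopf surgery
7) The classification
8) Applications

## 2. Comparing blow-ups

In this section we outline the proof.

A class $c\in H_n(X;\mathbb Q)$ is represented by a manifold that agrees rationally with $X$ below the middle dimension. We call it a *core* of $(X,c)$. Sullivan models show that the rational homotopy type of a core is determined by its signature and its middle Betti number (Lemma 4.2).

Write $W\sim W'$ if $W$ and $W'$ can be blown up, along centres of codimension four, to become cores of the same pair. The centres lie far outside the stable range, so it is not obvious that this relation is transitive. Transitivity follows from the fact that such a blow-up can be carried across a rational equivalence, once its normal line bundles are raised to a suitable power (Lemma 5.1). Each pair $(X,c)$ therefore has an equivalence class $[X,c]$, and we must show that all these classes coincide.

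The geometric input is a single move. The blow-up of $\mathbb{CP}^b$ at a point is a $\mathbb{CP}^1$-bundle over $\mathbb{CP}^{b-1}$. Using both descriptions, we show that the surgery which completes an embedded $\mathbb{CP}^{b-1}$ to a $\mathbb{CP}^b$ preserves the equivalence class, also in families (Proposition 6.2).

Families of projective spaces span the homology of any product of simply connected rational Eilenberg–Mac Lane spaces. An ascending induction then shows that adding homology to $X$ does not change $[X,c]$. A descending induction shows that removing homology does not change it either. Hence $[X,c]=[\mathrm{pt},0]$.

## 3. Background and notation

### 3.1 Conventions

Homology and cohomology have rational coefficients unless others are shown. We call a map of spaces *injective*, *surjective* or *bijective* in some degrees if it is so on rational homology. If no degrees are named, all degrees are meant. We replace maps by inclusions when convenient. The letter $X$ denotes a simply connected CW complex with finite Betti numbers, and $X_{\mathbb Q}$ is its rationalization. For Sullivan models and the functor $A_{PL}$ see [FHT].

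The main theorem is trivial in dimensions at most three. We fix
$$n\ge4,\qquad h=\lfloor n/2\rfloor .$$
An *$n$-manifold* is smooth, closed, oriented and simply connected. Its signature $\operatorname{sign}W$ is zero unless $4\mid n$.

We use surgery below the middle dimension in the following form [W, Chapter 1]. Let $M\to Y$ be a map from a closed manifold of dimension $m$, covered by a stable isomorphism of $TM$ with a bundle on $Y$. If $2i+2\le m$, any element of $\pi_{i+1}(Y,M)$ can be killed by surgery on an embedded $i$-sphere, and the bundle data extend over the trace. If $Y$ has finite skeleta, finitely many such surgeries, in order of increasing $i$, make the map $\lfloor m/2\rfloor$-connected.

### 3.2 Blow-ups

A *centre* in $W$ is a closed submanifold $V$, presented as the zero set of a transverse section $s$ of a complex vector bundle $\nu$ defined near $V$. The *blow-up* $\widetilde W$ is obtained by replacing a neighbourhood of $V$ by
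$$\{(x,\ell)\in\mathbb P(\nu): s(x)\in\ell\}.$$
Every submanifold with a complex normal bundle has such a presentation. If $W=C\cup_{S\nu}D\nu$, then $\widetilde W$ is homeomorphic to the pushout $C\cup_{S\nu}\mathbb P(\nu)$ used in [LS1]. Blow-ups preserve the fundamental group, and they pull back along smooth maps transverse to $V$.

A blow-up is *elementary* if $\nu$ is a sum of two line bundles. In that case the Mayer–Vietoris sequence of $W=\widetilde W\cup_{\mathbb P(\nu)}V$ gives a natural exact sequence
$$0\to H_{q-2}(V)\to H_q(\widetilde W)\to H_q(W)\to0. \tag{1}$$
A *tower over $W$* is a manifold obtained from $W$ by finitely many elementary blow-ups, up to oriented diffeomorphism.

**Lemma 3.1.** *For any two towers over $W$ there is a manifold which is a tower over both.*

*Proof.* Let $A_r\to\dots\to A_0=W$ be the first tower, with centres $V_i\subset A_i$. Let $\widetilde W$ be the first stage of the second, with centre $V$. Move $V$ by an ambient isotopy until all the maps $A_i\to W$ and $V_i\to W$ are transverse to it.

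Then $A_i'=A_i\times_W\widetilde W$ is the blow-up of $A_i$ along the preimage of $V$. This preimage is transverse to $V_i$, so $A'_i\to A_i$ is transverse to $V_i$. Hence $A'_{i+1}=A_i'\times_{A_i}A_{i+1}$ is an elementary blow-up of $A_i'$. Thus $A_r'$ is a tower over both $A_r$ and $\widetilde W$. Induct on the length of the second tower. ∎

**Lemma 3.2.** *The disc $D^{2b}$ and its blow-up at the origin are joined by a chain of elementary blow-ups and blow-downs with closed centres in the interior.*

*Proof.* Let $s_1,\dots,s_k$ be sections of line bundles $L_1,\dots,L_k$ on a closed manifold $M$, such that each $(s_1,\dots,s_i)$ is transverse to zero. Let $M_i$ be the blow-up of $M$ along the zeros of $(s_1,\dots,s_i)$. We claim that $M_k$ is joined to $M$ by elementary blow-ups and blow-downs which do not touch the set $s_1\ne0$.

This is clear for $k\le2$. For $k\ge3$, consider the manifold of triples $(x,\ell',\ell)$, where $\ell'$ and $\ell$ are lines with
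$$(s_1,\dots,s_{k-1})(x)\in\ell'\subset L_1\oplus\dots\oplus L_{k-1},\qquad (s_1,\dots,s_k)(x)\in\ell\subset\ell'\oplus L_k.$$
It is an elementary blow-up of $M_{k-1}$. It is also the blow-up of $M_k$ along the common zeros of the $k-1$ projections $\ell\to L_i$, $i<k$. These sections again satisfy the transversality hypothesis, so the claim follows by induction.

Apply the claim to $b$ coordinates on $\mathbb{CP}^b$, and to the $b$ complex coordinates on $S^{2b}\subset\mathbb C^b\oplus\mathbb R$. In both cases $M_b$ is the bundle $\mathbb P(\mathcal O(-1)\oplus\mathbb C)$ over $\mathbb{CP}^{b-1}$. So $S^{2b}$ and $\mathbb{CP}^b$ are joined by a chain which leaves a small ball untouched. Remove that ball. ∎

### 3.3 Attaching cells

**Lemma 3.3.** *Let $X\to X'$ be an injective map of rational spaces and let $j\ge1$. It is a composite of injective maps $X\to X_1\to X'$, where $X_1$ is rational, the first map is bijective in degrees $>j$, and the second is $j$-connected.*

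*Proof.* If the map is bijective in degrees $<i$, then $\pi_i(X',X)\cong H_i(X')/H_i(X)$ by the Hurewicz theorem. Attach $i$-cells to $X$ along a basis and rationalize. Do this for $i=2,\dots,j$. ∎

Let $U=U_{\ge2}$ be a graded rational vector space of finite type. Put $K(U)=\prod_iK(U_i,i)$. This is a topological abelian group whose Pontryagin algebra is the free graded commutative algebra $\Lambda U$. The canonical map $X\to K(\widetilde H_*X)$ is injective, and natural up to homotopy.

A *test pair of dimension $j$* is a pair
$$(N,P)=(F\times\mathbb{CP}^b,\;F\times\mathbb{CP}^{b-1}),\qquad b\ge1,\quad \dim N=j,$$
where $F$ is a point or a product of spheres of positive dimension. Let $\eta$ be the hyperplane bundle and $a=c_1(\eta)$. Given $u\in H^2(X)$, a map $g$ from $N$ or $P$ to $X$ is *special* if it is constant on $F\times\{*\}$ and $g^*u=a$.

**Lemma 3.4.** *Let $K=K(U)\times K(\mathbb Q,2)$, and let $u\in H^2(K)$ be the fundamental class of the last factor. For $j>0$, the space $H_j(K)$ is spanned by the classes $g_*[N]$ of special maps.*

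*Proof.* We have $H_*(K)=\Lambda(U\oplus\mathbb Qt)$ with $t$ dual to $u$. By polarization, $H_j(K)$ is spanned by the products $(t+\ell)^ex_1\cdots x_r$, where $\ell\in U_2$ and $x_i\in U_{p_i}$ with $p_i\ge3$.

Take $b=e+r$ and $F=\prod S^{p_i-2}$, with cohomology generators $s_i$. Let $g$ classify
$$\xi=a\otimes(t+\ell)+\textstyle\sum_i as_i\otimes x_i .$$
Every term is divisible by $a$, so $g$ can be chosen special. Finally
$$g_*[N]=\langle\exp\xi,[N]\rangle=\pm(t+\ell)^ex_1\cdots x_r/e!\,.\qquad∎$$

For a map $g:P\to X$ put $X^+=X\cup_PN$. Since $H_*(N)\to H_*(N,P)$ is onto, there is a natural exact sequence
$$0\to H_*(X)\to H_*(X^+)\to H_*(N,P)\to0.\tag{2}$$

**Lemma 3.5.** *If $g$ is constant on $F\times\{*\}$, then $X\to X^+$ factors through a space $X^0=X\cup e^j$ such that $X^0\to X^+$ is injective with image $H_*(X)\oplus\mathbb Q[N]$.*

*Proof.* The map $g$ factors through $F_+\wedge\mathbb{CP}^{b-1}$. So $X^+$ is the mapping cone of a map $F_+\wedge S^{2b-1}\to X$. Up to homotopy the source is a wedge of spheres, one of dimension $j-1$ and the others of smaller dimension. Attach the cone on the top sphere only. The assertion follows from (2). ∎

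## 4. Cores

In Section 4.1 we define cores and show that they are essentially unique. In Section 4.2 we construct them.

### 4.1 Uniqueness

**Definition 4.1.** A map is *half-connected* if it is bijective in degrees $<h$ and surjective in degrees $h$ and $n-h$. A *core* of $(X,c)$, where $c\in H_n(X)$, is an $n$-manifold $W$ with a half-connected map $f:W\to X_{\mathbb Q}$ such that $f_*[W]=c$. A core of an $n$-manifold $W$ means a core of $(W,[W])$.

A connected sum of cores of $(X,c)$ and $(X',c')$ is a core of $(X\vee X',c+c')$.

**Lemma 4.2.** *Let $W$ and $W'$ be cores of the same pair, and suppose that*
$$b_h(W')-b_h(W)\ge|\operatorname{sign}W'-\operatorname{sign}W|.$$
*Then $W'$ is a core of $W$. If $b_h(W')=b_h(W)$, the map $W'\to W_{\mathbb Q}$ is a rational equivalence.*

*Proof.* Let $f,f'$ be the maps to $X_{\mathbb Q}$. We first construct an injection $\psi:H^h(W)\to H^h(W')$ with $\psi f^*=f'^*$.

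Suppose $n=2h$. The rational intersection forms are either alternating or, being integrally unimodular, sums of forms $\langle\pm1\rangle$. By hypothesis the form of $W$ embeds in that of $W'$. The maps $f^*$ and $f'^*$ are injective on $H^h(X)$ and induce the same form there. By Witt's extension theorem there is an isometric $\psi$.

Suppose $n=2h+1$. Cap product with the fundamental classes gives surjections of $H^h(W)$ and $H^h(W')$ onto $H_{h+1}(X)$, and these agree on $H^h(X)$. In each source, choose a complement of $H^h(X)$ spanned by elements of the kernel and by lifts of a fixed basis of a complement of the image of $H^h(X)$. Matching these gives a $\psi$ which commutes with the two surjections.

Let $A_X$ be the minimal model of $X$, and let $E$ be a complement of $H^h(X)$ in $H^h(W)$. Put $A=A_X\otimes\Lambda E$ with $dE=0$. Using $\psi$ we get morphisms $\phi:A\to A_{PL}(W)$ and $\phi':A\to A_{PL}(W')$ such that
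$$\int_W\phi(z)=\int_{W'}\phi'(z)\quad\text{for every cocycle }z\in A^n.\tag{3}$$
In cohomology, $\phi'$ is bijective in degrees $<h$ and injective in degree $h$. The map $\phi$ is bijective in degrees $\le h$, and injective in degree $h+1$ if $n$ is odd.

Hence $\phi$ extends to a quasi-isomorphism by adjoining generators of degree $\ge n-h$, one at a time. A generator of degree $h$ occurs only for even $n$, and it then kills a nonzero class. So no generator changes $H^{\le h}(A)$. We extend $\phi'$ over each generator, keeping (3).

Let $v$ be the next generator, of degree $i$, with $dv=w\in A$. Since $n-i-1<h$, every class in $H^{n-i-1}(W')$ is represented by $\phi'(e)$ for a cocycle $e$. By (3),
$$\int_{W'}\phi'(w)\phi'(e)=\int_W\phi(w)\phi(e)=0.$$
By Poincaré duality $\phi'(w)$ is exact. Choose a primitive $\phi'(v)$.

A cocycle of degree $n$ in $A\otimes\Lambda v$ has the form $z=z_0+vz_1+\mu v^2$, with $z_0,z_1\in A$ and $\mu\in\mathbb Q$. The last term can occur only if $n=2i$. But then $2\mu w=\pm dz_1$ and $[w]\ne0$, so $\mu=0$ in every case. Thus $z_1$ is a cocycle.

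Put $\delta(z)=\int_W\phi(z)-\int_{W'}\phi'(z)$. If $z_1$ is exact, then $z$ is cohomologous to an element of $A$, and $\delta(z)=0$. So $\delta(z)$ depends only on $[z_1]\in H^{n-i}(A)$. This group injects into $H^{n-i}(W')$, since $n-i\le h$. By duality there is a closed $i$-form $\theta$ on $W'$ with $\delta(z)=\int_{W'}\theta\,\phi'(z_1)$ for all $z$. Adding $\theta$ to $\phi'(v)$ restores (3).

In the end $A$ is a Sullivan model of $W$, and $\phi'$ is realized by a map $W'\to W_{\mathbb Q}$ of degree one. It is bijective in degrees $<h$, and surjective in all degrees by duality. If $b_h(W)=b_h(W')$, then all Betti numbers agree and the map is a rational equivalence. ∎

The middle Betti number can be adjusted by a blow-up.

**Lemma 4.3.** *There are elementary blow-ups $M_r$ of $S^n$, $r\ge0$, which are cores of $(S^2,0)$ and have signature zero. The difference $b_h(M_r)-b_h(M_0)$ is $2r$ for even $n$ and $r$ for odd $n$.*

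*Proof.* Write $S^{n-3}=\{w=0\}\subset S^n$, where $w:S^n\to\mathbb R^3$ is linear. Let $V_r\subset S^{n-3}$ bound a regular neighbourhood of a wedge of $r$ spheres of dimension $h-2$. It is the zero set of a transverse map $(\rho,w):S^n\to\mathbb R\oplus\mathbb R^3=\mathbb C^2$. Let $M_r\subset S^n\times\mathbb{CP}^1$ be the blow-up.

By Alexander duality, $V_r$ has the homology of $S^{n-4}$ together with $r$ classes of degree $h-2$ and $r$ classes of degree $n-h-2$. Now (1) gives the Betti numbers, and shows that $M_r\to\mathbb{CP}^1$ is half-connected. Extending $(\rho,w)$ transversally over $D^{n+1}$ shows that $M_r$ bounds. ∎

Note that $W\#M_r$ is an elementary blow-up of $W$.

### 4.2 Existence

For a test pair of dimension $j\le n-2$, put
$$p=n-j,\qquad Z=D(\eta|_P)\times D^p .$$
This is a compact manifold of dimension $n$ in which $P$ has codimension $p+2$.

**Lemma 4.4.** *Let $X$ be rational, $u\in H^2(X)$ and $c\in H_n(X)$. If $n$ is even, assume $\langle u^{n/2},c\rangle=0$. Let $g:P\to X$ be special. Then there are an $n$-manifold $W\supset Z$ and an extension $f:W\to X$ of $g$ with $f_*[W]=c$, such that*

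- *$f$ is half-connected if $p\ge h$;*
- *$f$ is bijective in degrees $\le p$ if $p<h$.*

*In particular, taking $u=0$ and $N=\mathbb{CP}^1$, every pair has a core.*

*Proof.* If $b=1$, let $B$ be a point and $\hat X=X$. If $b\ge2$, then $u\neq0$. In that case let $B=\mathbb{CP}^\infty$, and let $\hat X$ be the homotopy pullback of $X\to K(\mathbb Q,2)\leftarrow B$. In both cases $\hat X\to X$ is a rational equivalence, and $\hat X\to B$ has a simply connected rational fibre.

Let $\xi$ be the bundle $(b+1)\eta$, pulled back from $B$. A $\xi$-manifold is a manifold over $\hat X$ whose stable tangent bundle is identified with the pullback of $\xi$. The map $g$ lifts to $\hat X$ so that $Z$, and hence its double $DZ$, is a $\xi$-manifold.

The groups $H_*(B,\hat X;\mathbb Z)$ are rational vector spaces. So the corresponding relative Thom spectrum is rational, and the relative $\xi$-bordism groups equal $H_*(B,\hat X)$. By hypothesis $c$ maps to zero in $H_n(B)$, so it is the boundary of a relative class. It is therefore represented by a closed $\xi$-manifold $W_0$.

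Add the component $DZ$ to $W_0$. If $n$ is odd, also add components $Y_\alpha\times S^h$, where the $Y_\alpha$ are closed $\xi$-manifolds whose classes span $H_{h+1}(X)$. None of these changes the class $c$.

Now perform surgery on spheres of dimension $i\le\min(p,h-1)$. First make the manifold connected and simply connected, and then kill the finite-dimensional groups $\pi_{i+1}(\hat X,W)\otimes\mathbb Q$ in turn. By general position the spheres avoid $Z$ and each $Y_\alpha\times\{*\}$. The result has the required properties. ∎

## 5. Transporting a blow-up

In Section 5.1 we show that an elementary blow-up of a manifold can be imitated on any of its cores. In Section 5.2 we use this to define the classes $[X,c]$.

### 5.1 The transport lemma

**Lemma 5.1.** *Let $W'$ be a core of $W$, and let $\widetilde W$ be an elementary blow-up of $W$. Then some elementary blow-up of $W'$ is a core of $\widetilde W$.*

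*Proof.* *Step 1: a finite target.* Write $W=C\cup_{S\nu}D\nu$, with $\nu=L_1\oplus L_2$ over the centre $V$. The complement $C$ is simply connected. Consider two operations on such a decomposition:

- attach to $C$ the cone on a map from a Moore space $S^i\cup_qe^{i+1}$, where $i\ge1$ and $q\ge2$;
- replace $\nu$ by $\nu_d=L_1^d\oplus L_2^d$ and $C$ by $C\cup_{S\nu}S\nu_d$, using the map $(z_1,z_2)\mapsto(z_1^d,z_2^d)$, normalized to preserve length.

Both keep $C$ finite and simply connected. Both induce rational homology equivalences on $C$, $S\nu$, $D\nu$ and $\mathbb P(\nu)$.

Perform a sequence of these operations in which every map from a Moore space into $C$ is eventually made null-homotopic and every $d\ge2$ occurs infinitely often. In the limit $C$ has uniquely divisible homotopy groups (compare [CP]). The second operation multiplies $H_*(D\nu,S\nu;\mathbb Z)$ by $d^2$, so these groups also become rational. Hence the limit of the spaces $C\cup D\nu$ is $W_{\mathbb Q}$.

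By compactness, $W'\to W_{\mathbb Q}$ factors through a finite stage. We again denote it by $X=C\cup D\nu$, and we put $\widetilde X=C\cup\mathbb P(\nu)$. We have a half-connected map $f:W'\to X$ and compatible rational equivalences $W\to X$ and $\widetilde W\to\widetilde X$.

*Step 2: improving the preimage of $V$.* This is a case of Quinn's theory of inverse images [Q], and we include a proof.

Replace $f$ by a fibration and pull back the decomposition of $X$. We get a homotopy equivalence
$$e:W'\to X''=C''\cup_{S\nu''}D\nu'',$$
where $\nu''$ is a bundle over a space $V''$. The fibration $V''\to V$ has the same fibre as $f$. This fibre is connected and nilpotent, with finitely generated homotopy groups. So $V''$ has finite skeleta up to homotopy. The fibre is also rationally $(h-1)$-connected, so $V''\to V$ is bijective in degrees $<h$.

Make $e$ transverse, with preimage $V'$ and complement $C'$. We claim that after a homotopy of $e$ the map $V'\to V''$ is $(h-2)$-connected. It is onto on components, because $f$ has nonzero degree.

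Suppose it is $i$-connected, where $0\le i<h-2$. Both $C'$ and $C''$ are simply connected, and the Thom isomorphism gives
$$H_q(C'',C';\mathbb Z)\cong H_{q-3}(V'',V';\mathbb Z).$$
Therefore $\pi_{i+1}(C'',C')=0$.

Let $\tau$ be the bundle on $X''$ corresponding to $TW'$. Then $TV'$ is stably the pullback of $\tau-\nu''$. Since $2i+2\le n-4$, any element of $\pi_{i+1}(V'',V')$ can be killed by surgery on $V'$, using a handle $G=D^{i+1}\times D^{n-4-i}$. Attach the disc bundle $G\times D^4$ to $W'\times[0,1]$. The map to $X''$ and the identification of the stable tangent bundle with $\tau$ extend over it.

The new complement is $C'\cup(G\times S^3)$. The disc $D^{i+1}\times0\times\{*\}$ in $G\times S^3$ defines an element of $\pi_{i+1}(C'',C')=0$. So it can be completed by a disc in $C'$ to a sphere which is null-homotopic in $C''$. By general position this sphere is embedded. Its normal bundle is stably trivial, hence trivial. It meets the belt sphere of $G\times D^4$ transversally in one point.

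Attach an $(i+2)$-handle along this sphere, and map it into $C''$. The two handles cancel. We have therefore changed $e$ by a homotopy and $V'$ by the chosen surgery. Finitely many such steps prove the claim.

*Step 3: blowing up.* The normal bundle of $V'$ is pulled back from $\nu$, so it is a sum of two line bundles. Let $\widetilde W'$ be the blow-up of $W'$ along $V'$. The transverse map $f$ induces a map $\widetilde W'\to\widetilde X$, and a map between the corresponding sequences (1).

The map $V'\to V$ is bijective in degrees $<h-2$, so $\widetilde W'\to\widetilde X$ is bijective in degrees $<h$. It sends $[\widetilde W']$ to the image of $[\widetilde W]$, because $H_n(\widetilde X)\cong H_n(X)$. By duality it is surjective in all degrees. ∎

### 5.2 The equivalence relation

Write $W\sim W'$ if some tower over $W$ and some tower over $W'$ are cores of the same pair. This holds when $W'$ is a tower over $W$, and when there is a rational equivalence of degree one between them.

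**Proposition 5.2.** *The relation $\sim$ is an equivalence relation on $n$-manifolds.*

*Proof.* Only transitivity needs proof. Let towers $A_0,A_1$ show that $W_0\sim W_1$, and let towers $B_1,B_2$ show that $W_1\sim W_2$.

For large $r$, Lemmas 4.2 and 4.3 show that $A_0\#M_r$ is a core of $A_1\#M_0$, and that $B_2\#M_r$ is a core of $B_1\#M_0$. By Lemma 3.1 there is a common tower $D$ over $A_1\#M_0$ and $B_1\#M_0$. Repeated use of Lemma 5.1 gives towers over $A_0\#M_r$ and $B_2\#M_r$ which are both cores of $D$. ∎

We write $[X,c]$ for the equivalence class of the cores of $(X,c)$. A map $f:X\to X'$ is *neutral* if $[X,c]=[X',f_*c]$ for every $c$. Half-connected maps are neutral.

## 6. Hopf surgery

In this section we introduce the basic move and show that it preserves the equivalence class.

Let $(N,P)$ be a test pair of dimension $j$, with $p=n-j\ge2$. Let $W$ be an $n$-manifold containing $Z=D(\eta|_P)\times D^p$. The normal bundle of $P$ in $N$ is $\eta$, so $Z$ also lies in $N\times S^p$. The manifold
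$$T=(W\times[0,1])\cup_Z(N\times D^{p+1})\simeq W\cup_PN$$
is a cobordism from $W$ to a manifold $W^+$. This $W^+$ is the fibre sum of $W$ and $N\times S^p$ along $P$. We say that it is obtained from $W$ by *Hopf surgery*. When $F$ is a point, it is surgery on the Hopf sphere $S^{2b-1}$ around $\mathbb{CP}^{b-1}$.

Choose a point $y_0\in S^p\setminus D^p$. Let $\theta:W^+\to S^p$ be the collapse map of the framed submanifold $N\times\{y_0\}$.

**Lemma 6.1.** *The manifold $W^+$ is simply connected. The inclusion $W^+\to T$ is bijective in degrees $<p$ and surjective in degrees $p$ and $p+1$. The map $W^+\to T\times S^p$ defined with $\theta$ is bijective in degrees $\le p$, and it sends $[W^+]$ to $[W]\pm[N]\times[S^p]$.*

*Proof.* The space $T$ is simply connected. It is obtained from $W^+\times[0,1]$ by attaching a family of $(p+1)$-handles parametrized by $F$. So $(T,W^+)$ is $p$-connected, and $H_{p+1}(T,W^+)=\mathbb Q$ is generated by a disc $\{x\}\times D^{p+1}$. The map $\theta$ has degree $\pm1$ on the boundary of this disc. This proves all the assertions but the last. That one holds because the pullback under $\theta$ of the generator of $H^p(S^p)$ is Poincaré dual to $\pm[N]$. ∎

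**Proposition 6.2.** $W^+\sim W$.

*Proof.* Let $R=\mathbb P(\mathbb C\oplus\eta)$, a $\mathbb{CP}^1$-bundle over $P$. It is the blow-up of $N$ along $F\times\{x_0\}$, where $x_0\notin\mathbb{CP}^{b-1}$. The section $\mathbb P(\mathbb C)$ is the original $P$, and the section $P_1=\mathbb P(\eta)$ is the exceptional divisor. Write $R=R_0\cup R_1$ as the union of tubular neighbourhoods of these two sections.

Let $\gamma$ be the tautological line bundle on $R$. The projection $\gamma\to\mathbb C$ vanishes transversally along $P_1$ and nowhere else. We rescale it to be an isometry over $R_0$, and use it to trivialize $\gamma$ there.

For $\lambda=\gamma$ or $\lambda=\mathbb C$, consider the $S^p$-bundle
$$E(\lambda)=S(\lambda\oplus\mathbb R^{p-1})\to R.$$
Over $R_0$ it is $R_0\times S^p$. So it contains $Z$ as a neighbourhood of $P\times\{(1,0)\}$. Let $W(\lambda)$ be the fibre sum of $W$ and $E(\lambda)$ along $P$. We prove that
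$$W\sim W(\gamma)\sim W(\mathbb C)\sim W^+ .$$

*The first equivalence.* Let $\Sigma=S(\mathbb C\oplus\eta\oplus\mathbb R^{p-1})$, a sphere bundle over $P$. The section $(1,0,0)$ has normal bundle $\eta\oplus\mathbb R^p$. The fibre sum of $W$ with $\Sigma$ along this section is $W$ again.

The coordinate in $\mathbb C\oplus\eta$ is a transverse section on $\Sigma$, with zero set $P\times S^{p-2}$. The corresponding blow-up is
$$\{(\ell,z,v):\ \ell\in R,\ z\in\ell,\ v\in\mathbb R^{p-1},\ |z|^2+|v|^2=1\}=E(\gamma).$$
The centre misses the section $(1,0,0)$, whose lift is $P\times\{(1,0)\}$. So $W(\gamma)$ is an elementary blow-up of $W$.

*The third equivalence.* We have $E(\mathbb C)=R\times S^p$. So $W(\mathbb C)$ is the blow-up of $W^+$ along $F\times\{x_0\}\times S^p$, with trivial normal bundle $\mathbb C^b$. Multiply the chain of Lemma 3.2 by $F\times S^p$.

*The second equivalence for $p=2$.* Here $E(\lambda)=\mathbb P(\lambda\oplus\mathbb C)$. Near $P_1=\{w=0\}$, the map $\gamma\to\mathbb C$ has the form $(w,z)\mapsto(w,wz)$. It identifies the blow-up of $E(\gamma)$ along $\{w=0,\ z=\infty\}$ with the blow-up of $E(\mathbb C)$ along $\{w=0,\ z=0\}$. Both blow-ups are elementary, and the identification is the identity over $R_0$. So $W(\gamma)$ and $W(\mathbb C)$ have a common elementary blow-up.

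*The second equivalence for $p\ge3$.* We have
$$W(\lambda)=C\cup_{\partial R_1\times S^p}E(\lambda)|_{R_1},$$
where $C$ does not depend on $\lambda$. The bundle $E(\gamma)$ is the fibrewise one-point compactification of $\gamma\oplus\mathbb R^{p-2}$. Classify $\gamma|_{R_1}$ together with its trivialization over $\partial R_1$. This gives a map
$$E(\gamma)|_{R_1}\to\Sigma^{p-2}MU(1)$$
which on $\partial R_1\times S^p$ is the projection to the bottom sphere $S^p$.

Since $p\ge3$, the target is a suspension. It is therefore rationally a wedge of spheres, and $S^p\to S^p_{\mathbb Q}$ extends over it. We obtain a rational homology equivalence $E(\gamma)|_{R_1}\to R_1\times S^p_{\mathbb Q}$ over $R_1$ which is standard over $\partial R_1$. By Mayer–Vietoris, the maps
$$W(\gamma)\longrightarrow C\cup(R_1\times S^p_{\mathbb Q})\longleftarrow W(\mathbb C)$$
are rational equivalences of simply connected spaces. They are the identity on $C$, so the two fundamental classes correspond. ∎

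## 7. The classification

In Section 7.1 we show that adding homology to $X$ does not change $[X,c]$. In Section 7.2 we show the same for removing homology. The main theorem follows in Section 7.3.

### 7.1 Adding homology

**Proposition 7.1.** *Every injective map is neutral.*

*Proof.* We may assume that the spaces are rational. We prove by induction on $j$, for $1\le j\le n-h$, that an injective map $X\to X'$ is neutral if it is surjective in all degrees $i$ with $j<i\le n-h$. For $j=1$ the map is half-connected. Let $j\ge2$, and fix $c\in H_n(X)$.

Map $X'$ injectively into the first factor of
$$K=K(\widetilde H_*X')\times K(\mathbb Q,2).$$
Factor this map as $X'\to X''\to K$ by Lemma 3.3. Both $X\to X''$ and $X'\to X''$ satisfy the hypothesis for $j$, and it suffices to treat these two maps.

So we may assume that $X'$ has a $j$-connected map to $K$, and that the pullback of $u$ to $X$ is zero. In particular $\langle u^{n/2},c\rangle=0$ when $n$ is even. By Lemma 3.4, $H_j(X')$ is spanned by classes of special maps $N\to X'$.

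Next enlarge $X$, by Lemma 3.3, so that $X\to X'$ is $(j-1)$-connected. By the induction hypothesis this does not change $[X,c]$.

If $X\to X'$ is surjective in degree $j$, it is half-connected and we are done. Otherwise choose a special $g:N\to X'$ with $g_*[N]\notin H_j(X)$. Since $\dim P=j-2$, we may assume that $g(P)\subset X$.

Here $p=n-j\ge h$. By Lemma 4.4 there is a core $W\supset Z$ of $(X,c)$ whose map to $X$ extends $g|_P$. Perform Hopf surgery. The map $W^+\to T$ is half-connected by Lemma 6.1, and $T\to X^+$ is half-connected by (2). So $W^+$ is a core of $(X^+,c)$, and Proposition 6.2 gives
$$[X,c]=[X^+,c].$$

The map $X^0\to X^+$ of Lemma 3.5 is injective, and it is surjective in degrees $\ge j$. By the induction hypothesis $[X^+,c]=[X^0,c]$. The map $X^0\to X'$ defined by $g$ is injective, with image $H_*(X)\oplus\mathbb Q\,g_*[N]$. Replace $X$ by $X^0_{\mathbb Q}$ and repeat. After finitely many steps the map to $X'$ is half-connected. ∎

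### 7.2 Removing homology

**Proposition 7.2.** *For $2\le p\le h$, every map which is bijective in degrees $<p$ is neutral. Consequently $W\sim S^n$ for every $n$-manifold $W$.*

*Proof.* The last assertion follows from the case $p=2$, applied to $W\to\mathrm{pt}$ and $S^n\to\mathrm{pt}$.

By Proposition 7.1, the natural maps $X\to K(\widetilde H_*X)$ are neutral. So for a given $p$ it suffices to show that every projection $K(U)\to K(U_{<p})$ is neutral. For $p=h$ this projection is half-connected. We proceed by descending induction. Let $p<h$, and assume the statement for $p+1$. We may then assume that $U=U_{\le p}$.

Let $K=K(U)\times K(\mathbb Q,2)$ and $j=n-p$. Let $I\subset H_n(K)$ be the kernel of the projection to $H_n(K(\mathbb Q,2))$. Let $\zeta=g_*[N]\in H_j(K)$, where $g$ is special. We claim that
$$[K,c]=[K\times S^p,\;c+\zeta\times[S^p]]\qquad\text{for all }c\in I.\tag{4}$$

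Take $W\supset Z$ and $W\to K$ as in Lemma 4.4. This map is bijective in degrees $\le p$. By the induction hypothesis, $W$ lies in the class $[K,c]$. By Lemma 6.1 and (2), the map $W^+\to K^+\times S^p$ is also bijective in degrees $\le p$. Proposition 6.2 and the induction hypothesis give
$$[K,c]=[K^+\times S^p,\;c\pm[N]\times[S^p]].$$
By Lemma 3.5 and Proposition 7.1 we may replace $K^+$ here by $K^0$. The retraction $K^0\to K$ defined by $g$ is bijective in degrees $<j$, and $j>p$. So by the induction hypothesis we may replace $K^0$ by $K$ and $[N]$ by $\zeta$. A reflection of $S^p$ removes the sign. This proves (4).

Now let $y\in U_p$, regarded as a map $S^p\to K$. Consider the homeomorphism
$$(k,s)\longmapsto(k+y(s),s)$$
of $K\times S^p$. It sends $c+\zeta\times[S^p]$ to $c+\zeta y+\zeta\times[S^p]$, where $\zeta y\in I$ is the Pontryagin product. Applying (4) to $c$ and to $c+\zeta y$ gives
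$$[K,c]=[K,c+\zeta y].\tag{5}$$

Finally let $c\in H_n(K(U))$, and let $c_0\in\Lambda U_{<p}$ be its projection. The difference $c-c_0$ lies in the ideal generated by $U_p$. By Lemma 3.4 it is a finite sum of products $\zeta y$ of the above kind. Equation (5) and Proposition 7.1 now give
$$[K(U),c]=[K,c]=[K,c_0]=[K(U_{<p}),c_0].\qquad∎$$

### 7.3 Proof of the main theorem

**Theorem 7.3.** *Any two $n$-manifolds $W_0,W_1$ have iterated blow-ups between which there is a rational homotopy equivalence of degree one.*

*Proof.* By Proposition 7.2 there are towers $A_0$ over $W_0$ and $A_1$ over $W_1$ which are cores of the same pair. It remains to match their signatures and middle Betti numbers.

Suppose $n=4k$. For $d\ge1$, let $Y_d$ be the blow-up of $\mathbb{CP}^{2k}$ along a transverse intersection of two hypersurfaces of degree $d$. It is a smooth hypersurface of bidegree $(d,1)$ in $\mathbb{CP}^{2k}\times\mathbb{CP}^1$. By the Lefschetz hyperplane theorem its inclusion is half-connected. Its class is
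$$[\mathbb{CP}^{2k}]+d\,[\mathbb{CP}^{2k-1}\times\mathbb{CP}^1].$$
Composing with the self-map of degree $1/d$ of $\mathbb{CP}^1_{\mathbb Q}$ shows that all the $Y_d$ are cores of one pair.

By the signature theorem, $\operatorname{sign}Y_d$ is the coefficient of $a^{2k}$ in
$$\bigl(1-\tanh^2(da)\bigr)\,(a/\tanh a)^{2k+1}.$$
This is a polynomial in $d$ with rational coefficients and constant term $1$. So for each prime $q$ it is congruent to $1$ modulo $q$ when $d$ is sufficiently divisible. Thus the integers $\operatorname{sign}Y_d$ generate $\mathbb Z$. On the other hand $Y_1$ is a projective bundle over $\mathbb{CP}^1$ and has signature zero.

Connected sum with $Y_d$, in either orientation, is an iterated blow-up, since connected sum with $\pm\mathbb{CP}^{2k}$ is the blow-up of a point. Replace $(A_0,A_1)$ by $(A_0\#\pm Y_d,\ A_1\#\pm Y_1)$, with the same sign on both sides. These are again cores of one pair. After finitely many suitable replacements the signatures agree.

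Now let $n$ be arbitrary. If $n$ is even, then $b_h(A_0)\equiv b_h(A_1)\pmod2$, because the signatures agree. By Lemma 4.3 there are $r_0,r_1$ such that $A_0\#M_{r_0}$ and $A_1\#M_{r_1}$ have the same $b_h$. They have the same signature and are cores of the same pair. Lemma 4.2 completes the proof. ∎

## 8. Applications

In Section 8.1 we show that blow-ups of spheres are universal. In Section 8.2 we examine the hypotheses of the main theorem. In Section 8.3 we contrast it with the behaviour of a single blow-up in the stable range.

### 8.1 Blow-ups of spheres

**Corollary 8.1.**

1. *Every $n$-manifold $W$ receives a map $\widetilde S\to W_{\mathbb Q}$ of degree one from an iterated blow-up $\widetilde S$ of $S^n$.*
2. *Every finite simply connected complex $X$ receives a map $\widetilde S\to X_{\mathbb Q}$, surjective in homology, from an iterated blow-up of a sphere.*
3. *Any finitely many $n$-manifolds have iterated blow-ups which are all rationally equivalent to one iterated blow-up of $S^n$.*

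*Proof.* For (1), apply Theorem 7.3 to $S^n$ and $W$, and compose with the projection to $W$.

For (2), apply (1) to a core of $(X,0)$, taking $h\ge\dim X$.

For (3), choose rational equivalences $\widetilde W_i\simeq\widetilde S_i$ of degree one with iterated blow-ups of $S^n$. The connected sum of $\widetilde W_i$ with all the $\widetilde S_l$, $l\ne i$, is an iterated blow-up of $W_i$. By Lemma 4.2 it is rationally equivalent to the connected sum of all the $\widetilde S_l$. ∎

### 8.2 The hypotheses

Simple connectivity cannot be dropped, because blow-ups preserve the fundamental group.

Rational equivalence cannot be replaced by homotopy equivalence. For a centre of codimension at least four we have
$$H^3(\widetilde W;\mathbb Z)\cong H^3(W;\mathbb Z)\oplus H^1(V;\mathbb Z).$$
So the torsion of $H^3$ is preserved, as Artin and Mumford observed [AM]. In every dimension $n\ge5$ there are $n$-manifolds for which this torsion is nonzero.

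The theorem also fails in general for symplectic blow-ups. In dimension four these preserve $b_2^+$, which distinguishes $\mathbb{CP}^2$ from a K3 surface.

### 8.3 A single blow-up

Let $(M,\omega)$ be a closed connected integral symplectic manifold of dimension $2m>0$. Let $X_l$ be the blow-up of $\mathbb{CP}^e$ along a symplectic embedding of $(M,l\omega)$, where $l\ge1$. At the end of [LS1] it is asked whether the $X_l$ are pairwise rationally inequivalent. In large codimension they are.

**Proposition 8.2.** *If $e$ is large enough, depending only on $(M,\omega)$, then the algebras $H^*(X_l)$ are pairwise non-isomorphic.*

*Proof.* Put $k=e-m$, $v=\int_M\omega^m$ and $\kappa=v^{-1}\int_Mc_1(M)\,\omega^{m-1}$. Assume $k>m+2$ and $e\ge2|\kappa|$.

By the description of the cohomology algebra in [LS1, Section 8.4], $H^2(X_l)$ is spanned by the hyperplane class $a$ and the exceptional class $x$. The only polynomial relation of degree $m+2$ between them is $a^{m+1}x=0$. So the algebra determines the lines $\mathbb Qa$ and $\mathbb Qx$.

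Put $I_i=\int a^{e-i}x^i$. The same description gives
$$I_0=1,\qquad |I_k|=l^mv,\qquad |I_{k+1}|=l^mv\,(e+1-\kappa/l).$$
Hence the number
$$\Delta(l)=\bigl|I_0\,I_{k+1}^{\,k}/I_k^{\,k+1}\bigr|=(e+1-\kappa/l)^k/(l^mv)$$
is an invariant of the algebra.

Suppose that $\Delta(l)=\Delta(l')$ with $l>l'$. The function $\Delta$ is strictly decreasing for $l>2|\kappa|$, so $l'\le2|\kappa|$. Its numerator varies by a factor of at most $\exp(2|\kappa|)$, so $l\le2|\kappa|\exp(2|\kappa|)$. But $(l/l')^m$ is the $k$-th power of a rational number greater than $1$, so $l^m\ge2^k$. For large $e$ this is impossible. ∎

Theorem 7.3 shows that further smooth blow-ups erase all these differences. Our centres are not symplectic in general, which leaves the following problem.

**Question.** Do any two closed simply connected symplectic manifolds of the same dimension $\ge6$ have iterated *symplectic* blow-ups which are rationally homotopy equivalent?
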